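\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\md}[1]{\:({\rm mod}\ #1)}

\title{\bf Steiner triple systems with prescribed chromatic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Rosa allows three values for the chromatic index of a Steiner triple system of order $v\equiv3\md6$, namely $(v-1)/2$, $(v+1)/2$ and $(v+3)/2$. Bryant, Colbourn, Horsley and Wanless found systems with chromatic index at least $(v+3)/2$ for all such $v\geq15$ other than $45$, $75$, $129$ and $513$. We prove that for every sufficiently large $v\equiv3\md6$ there is a system with chromatic index exactly $(v+3)/2$, and indeed that all three values occur. The proof shows that replacing at most $v/1500$ triples changes the chromatic index by at most one, and then joins a system with high chromatic index to a Kirkman triple system by such replacements. We also settle the open order $513$.
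\end{abstract}

\section{Introduction}

Let $V$ be a set of $v$ \emph{points} and let $\cB$ be a set of $3$-subsets of $V$, called \emph{triples}. If each pair of points lies in precisely one triple, then $(V,\cB)$ is a \emph{Steiner triple system} of order $v$. A colouring of triples is \emph{proper} if triples of the same colour are disjoint, and the \emph{chromatic index} $\chi'(\cB)$ is the least number of colours in a proper colouring of $\cB$. A \emph{parallel class} is a set of triples that partitions $V$.

Our concern is with orders $v\equiv3\md6$. Each point lies in $(v-1)/2$ triples, so $\chi'(\cB)\geq(v-1)/2$. The systems attaining this bound are the \emph{Kirkman triple systems}, and Ray-Chaudhuri and Wilson \cite{RW} proved that they exist for all these orders. In the other direction, $\chi'(\cB)\leq v/2+o(v)$ by a theorem of Pippenger and Spencer \cite{PS}, and a conjecture of Rosa (see \cite{BCHW}) predicts that
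\[
\chi'(\cB)\in\left\{\tfrac{v-1}{2},\tfrac{v+1}{2},\tfrac{v+3}{2}\right\}.
\]

A system with fewer than $(v+3)/6$ disjoint parallel classes has chromatic index at least $(v+3)/2$. This is because $(v+1)/2$ colour classes, of which $a$ are parallel classes, hold at most $a+(v+1)(v-3)/6$ of the $v(v-1)/6$ triples. Bryant and Horsley \cite{BH} constructed systems with no parallel class for a sparse infinite set of orders. Bryant, Colbourn, Horsley and Wanless \cite{BCHW} then used systems with few disjoint parallel classes to obtain chromatic index at least $(v+3)/2$ for each $v\equiv3\md6$ with $v\geq15$ and $v\notin\{45,75,129,513\}$.

These arguments bound the chromatic index only from below. The exact value $(v+3)/2$ is confirmed in \cite{BCHW} for some systems of order at most $63$ by exhibiting colourings, but we know of no earlier proof that it occurs for infinitely many $v\equiv3\md6$. (Among orders $v\equiv1\md6$, an infinite family with known high chromatic index comes from Meszka's work \cite{Mes} on projective triple systems.) Our main result strengthens ``at least'' to ``exactly'' for all large orders.

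\begin{theorem}\label{t:exact}
For every sufficiently large $v\equiv3\md6$ and each $k\in\left\{\frac{v-1}{2},\frac{v+1}{2},\frac{v+3}{2}\right\}$, some Steiner triple system of order $v$ has chromatic index exactly $k$.
\end{theorem}

Thus, for these orders, every value permitted by Rosa's conjecture is attained. Our second result shortens the list of orders left open in \cite{BCHW} to $45$, $75$ and $129$.

\begin{theorem}\label{t:513}
There is a Steiner triple system of order $513$ with at most $84$ disjoint parallel classes, and hence with chromatic index at least $258$.
\end{theorem}

Theorem~\ref{t:exact} is proved in Section~\ref{s:exact} by an intermediate value argument. Arguments of this kind are familiar for colourings of the points of a design (see, for example, \cite{dBPR}). To make one work for colourings of triples, we show that a single extra colour can pay for a linear number of altered triples, and that the systems of \cite{BCHW} can be turned into Kirkman triple systems in small steps. Theorem~\ref{t:513} is proved by an explicit construction in Section~\ref{s:513}.

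We use the following terminology. Triples are identified with triangles. A \emph{packing} of a graph is a set of edge-disjoint triangles in it, and the \emph{leave} of the packing is the graph of uncovered edges. A \emph{decomposition} is a packing with empty leave. A graph is \emph{divisible} if its degrees are even and its number of edges is a multiple of $3$. The \emph{weight} of a pair $\{x,y\}\subseteq\Z_n$ is $x+y$. For $n\equiv1\md6$, put $U=\Z_n\setminus\{0\}$ and let $\cA_0$ be the set of $3$-subsets of $U$ with sum $0$. The pairs of $U$ not covered by $\cA_0$ are those of the form $\{x,-x\}$ or $\{x,-2x\}$, and they form a cubic graph $G(n)$. A $1$-factorisation $\{G_0,G_1,G_2\}$ of $G(n)$ gives
\[
\cA_\infty=\big\{\{\infty_i,x,y\}:xy\in E(G_i),\ i\in\{0,1,2\}\big\}\cup\big\{\{\infty_0,\infty_1,\infty_2\}\big\},
\]
and $\cA_0\cup\cA_\infty$ is a Steiner triple system of order $n+2$. This is the version of the Wilson--Schreiber construction used in \cite{BCHW}.

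\section{Proof of Theorem \texorpdfstring{\ref{t:exact}}{1}}\label{s:exact}

We begin with the recolouring result, which holds for all orders.

\begin{lemma}\label{l:recolour}
If $(V,\cB)$ and $(V,\cB')$ are Steiner triple systems of order $v$ with $|\cB'\setminus\cB|\leq v/1500$, then $|\chi'(\cB')-\chi'(\cB)|\leq1$.
\end{lemma}

\begin{proof}
Let $k=\chi'(\cB)$ and $t=|\cB'\setminus\cB|$. By symmetry it is enough to colour $\cB'$ with $k+1$ colours. Start with a proper colouring of $\cB\cap\cB'$ using $k$ \emph{old} colours. We colour the other $t$ triples of $\cB'$ in turn, at each step moving at most $12$ triples to a single \emph{new} colour.

Let $T=\{x_1,x_2,x_3\}$ be the next triple, and let $Z$ be the union of $T$ and the triples having the new colour. Then $|Z|\leq36t-33$. Since $T$ is uncoloured and $k\geq(v-1)/2$, some old colour $f_i$ is absent at $x_i$. For an old colour $a$ and a set $S$ of points, let $a(S)$ be the union of $S$ and the triples of colour $a$ that meet $S$. Note that $|a(S)|\leq3|S|$, that $a(S)$ meets $S'$ if and only if $S$ meets $a(S')$, and that for distinct points $x,y$ at most one colour $a$ has $y\in a(\{x\})$.

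Choose old colours $c,d_1,d_2,d_3$ independently and uniformly at random, and put
\[
Y_i=c(\{x_i\})\setminus\{x_i\},\qquad P_i=d_i(\{x_i\})\setminus\{x_i\},\qquad A_i=d_i(Y_i),\qquad B_i=f_i(P_i).
\]
Each $A_i$ and $B_i$ has at most six points. We want $c\notin\{f_1,f_2,f_3\}$, and we want $Z,A_1,A_2,A_3,B_1,B_2,B_3$ to be pairwise disjoint.
\begin{itemize}
\item The set $B_i$ meets $S=Z\cup\bigcup_{j<i}B_j$ only if $P_i$ meets $f_i(S)$. Exposing $d_i$ last, this has probability at most $3(|Z|+12)/k$.
\item The set $A_i$ meets $S=Z\cup B_1\cup B_2\cup B_3$ only if $Y_i$ meets $d_i(S)$. Exposing $c$ last, this has probability at most $3(|Z|+18)/k$.
\item For $i\neq j$, the sets $Y_i$ and $Y_j$ are disjoint because $T$ is uncoloured. Given $c$, the set $A_j$ meets $Y_i$ with probability at most $4/k$. If it does not then, given $c$ and $d_j$, the set $A_i$ meets $A_j$ with probability at most $12/k$.
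\end{itemize}
The total probability of failure is at most $(18|Z|+321)/k<648t/k<1$, so a suitable choice exists.

For each $i$, let $C_i$ and $D_i$ be the triples through $x_i$ with colours $c$ and $d_i$, where these exist. Give the new colour to the triples of colour $d_i$ meeting $Y_i$ and to the triples of colour $f_i$ meeting $P_i$. These lie in $A_i$ and $B_i$ respectively, so the triples of the new colour remain disjoint. Now give $T$ colour $c$, give $C_i$ colour $d_i$, and give $D_i$ colour $f_i$. At $x_i$, those of $T,C_i,D_i$ that exist have distinct colours, which appear on no other triple through $x_i$. At a point of $Y_i$ or $P_i$, just one triple has been assigned an old colour, and that colour has been vacated there. So the colouring is proper.
\end{proof}

For the rest of this section $n\equiv1\md6$ is large, $v=n+2$, and all implied constants are absolute. It is proved in \cite[Section~2]{BCHW} that the $1$-factorisation of $G(n)$ can be chosen so that $\cA_0\cup\cA_\infty$ has $o(v)$ disjoint parallel classes. We fix such a choice, so that
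\begin{equation}\label{e:start}
\chi'(\cA_0\cup\cA_\infty)\geq(v+3)/2.
\end{equation}
Let $K$ be the complement of $G(n)$ on $U$. Every decomposition $\cD$ of $K$ gives a Steiner triple system $\cD\cup\cA_\infty$. Call two decompositions of $K$ \emph{linked} if they are joined by a sequence of decompositions of $K$ in which each step replaces at most $v/1500$ triples. Our aim is to link $\cA_0$ to a decomposition that gives a Kirkman triple system. Put
\[
D=n/\log^{10}n\qquad\text{and}\qquad Q=n^{1/5}.
\]

The next two lemmas let us insert a sparse configuration into $\cA_0$. We first need a small trade in the addition table of $\Z_n$. The use of dissections to obtain such trades is due to Dr\'apal (see \cite{DHK}), and Szabados \cite{Sza} obtained trades of logarithmic size from squared rectangles. We give a construction in full because we also need property (iii), which controls the effect of small divisors of $n$.

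\begin{lemma}\label{l:trade}
There are a set $\Theta^-$ and a multiset $\Theta^+$ of elements of $\Z_n^3$, each of size $O(\log^4n)$, such that
\begin{itemize}
\item[\rm(i)] each element of $\Theta^-$ has coordinate sum $-1$, and $(0,0,0)\in\Theta^+$;
\item[\rm(ii)] deleting any one coordinate position from $\Theta^-$ and from $\Theta^+$ gives the same multiset of ordered pairs; and
\item[\rm(iii)] if $\nu,\nu'\in\Theta^-$, then each of the first two coordinates of $\nu-\nu'$ is zero or has additive order greater than $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Congruences in this proof are modulo $n$. Let $\lambda=\log^3n$. We claim that some $\beta\in\{1,\ldots,n-1\}$ coprime to $n$ satisfies
\begin{equation}\label{e:beta}
|ar|\geq n/\lambda\quad\text{for all integers $a,r$ with $r\equiv a\beta\not\equiv0$.}
\end{equation}
A pair $(a,r)$ can violate this only if $\gcd(a,n)$ and $\gcd(r,n)$ have a common value $g$, and it then rules out at most $g$ values of $\beta$. For each $g$ there are $O(n\log n/(\lambda g^2))$ pairs of nonzero multiples of $g$ with $|ar|<n/\lambda$. So $O(n\log^2n/\lambda)=O(n/\log n)$ values are ruled out. As $\Z_n$ has $\Omega(n/\log\log n)$ units, the claim follows.

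Dissect the rectangle $[0,n]\times[0,\beta]$ by repeatedly cutting the largest possible square from the lower left corner of what remains. The width $w$ and height $h$ of the remaining rectangle follow the subtractive Euclidean algorithm, so the last square has side $1$. At each stage there are integers $a,a'\geq0$ with
\[
w\equiv-a\beta,\qquad h\equiv a'\beta,\qquad ah+a'w=n.
\]
Indeed, we start with $(a,a')=(0,1)$, add $a'$ to $a$ when $w$ is reduced, and add $a$ to $a'$ when $h$ is reduced. While $w,h>0$, \eqref{e:beta} gives $a'h\geq n/\lambda\geq a'w/\lambda$, so $w\leq\lambda h$. In the same way $h\leq\lambda w$ (this is trivial if $w=n$). Each cut therefore removes at least a fraction $1/\lambda$ of the remaining area, and there are $O(\lambda\log n)$ squares. It also follows that every width or height $r$ that occurs satisfies $r\equiv a_r\beta$ for some integer $a_r$ with $|a_r|r\leq\lambda n$. Put $a_0=0$.

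For each square $[x,x+d]\times[y,y+d]$, let $z=-x-y-d$ and, reducing modulo $n$, place
\[
(x+d,y,z),\ (x,y+d,z)\ \text{ in }\Theta^-\qquad\text{and}\qquad(x,y,z),\ (x+d,y+d,z)\ \text{ in }\Theta^+.
\]
Property (ii) holds square by square when the first or second position is deleted. For the third, the alternating formal sum of the four corners of a rectangle is additive under dissection, and for the whole rectangle it vanishes modulo $n$.

The elements placed in $\Theta^-$ are distinct. To see this, note that the rectangle remaining after a square is cut lies in the horizontal or vertical strip spanned by that square. Hence no point is the upper left corner of one square and the lower right corner of another. Reduction modulo $n$ causes no coincidence, since the only relevant corner on the left side is $(0,\beta)$, while those on the right side have height less than $\beta$.

For (iii), each difference in question is $\pm(r-r')$, where $r\geq r'$ are widths, heights or $0$. Suppose that $r\not\equiv r'$ but $q(r-r')\equiv0$ with $1\leq q\leq Q$. Then $r\geq n/Q$, so $|a_r|\leq\lambda Q$. We have $qr'\equiv qa_r\beta$. If $r'\neq0$, then either $qr'\equiv0$ or \eqref{e:beta} applies, and in both cases $r'\geq n/(\lambda^2Q^3)$. Thus $|a_{r'}|\leq\lambda^3Q^3$, whether or not $r'=0$. Now $q(a_r-a_{r'})$ is a nonzero multiple of $n$ with absolute value at most $2\lambda^3Q^4<n$, a contradiction.

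Finally, the elements of $\Theta^-$ have sum $0$, and the last square supplies an element of $\Theta^+$ with sum $1$. Subtracting this element from every member of $\Theta^-$ and $\Theta^+$ gives (i) and preserves (ii) and (iii).
\end{proof}

\begin{lemma}\label{l:plant}
Let $\cX\subseteq\cA_0$ have $O(D)$ triples through each point. Let $W$ be a set of $O(Dn)$ new points, and let $\cR$ be a set of edge-disjoint triples on $U\cup W$, each with at most one point in $U$. Suppose that $\cR$ has $O(D)$ triples through each point of $U$ and $O(1)$ through each point of $W$. Then there are a map $\pi:U\cup W\to\Z_n$ and a decomposition $\cD$ of $K$ such that
\begin{itemize}
\item $\pi$ fixes each point of $U$, and its fibres have size $O(D\log n)$;
\item $\cD$ is linked to $\cA_0$; and
\item the triples of $\cX$ and the images $\pi(T)$, for $T\in\cR$, are distinct members of $\cD$.
\end{itemize}
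\end{lemma}

\begin{proof}
Take $\Theta^-$ and $\Theta^+$ from Lemma~\ref{l:trade} and let $\ell=|\Theta^-|$. Then $\ell^2D/n$ and $\ell^2/Q$ are $o(1)$. By (i) and (iii), the difference of two distinct elements of $\Theta^-$ has order greater than $Q$. By (i) and (ii), $\Theta^-$ contains $(-1,0,0)$, $(0,-1,0)$ and $(0,0,-1)$.

Choose the values $\pi(w)\in\Z_n$, for $w\in W$, independently and uniformly at random. Order each $T\in\cR$ so that its last two points are in $W$. If its image is $(x,y,z)$, put $\delta=x+y+z$ and
\[
T(\nu)=(x,y,z)+\delta\nu\qquad\text{for }\nu\in\Z_n^3.
\]
Given $x$, the variables $y$ and $\delta$ are independent and uniform. We call the tuples $T(\nu)$ with $\nu\in\Theta^-$ the \emph{cells} of $T$. Each has sum $0$. Two cells \emph{clash} if one is a rearrangement of the other. We consider four kinds of bad event.

\smallskip
(a) \emph{Some cell of $T$ is not an ordering of a triple in $\cA_0\setminus\cX$, or two cells of $T$ clash.} Given $x$ and $\delta$, every cell has the form $(a,b+y,c-y)$ with $a,b,c$ fixed. As $n$ is odd, there is probability $O(\ell^2/n)$ that a second or third coordinate vanishes, or that two coordinates in different positions (of the same or different cells) agree. Some cell lies in $\cX$ with probability $O(\ell D/n)$. It remains to consider two cells being equal as ordered tuples, and a first coordinate $x+\delta\nu_1$ vanishing. Each instance of these has probability at most $1/Q$; for the latter, either $\nu_1$ has order greater than $Q$, or $\nu_1=0$ and we need $x=0$. So this event has probability $o(1)$.

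\smallskip
(b) \emph{A cell of $T$ clashes with a cell of $T'$, where $T$ and $T'$ share no point of $W$.} The images of $T$ and $T'$ are independent. Fix $\nu\in\Theta^-$ and a tuple $(a,b,c)$. If $T'\subseteq W$, then $T'(\nu)=(a,b,c)$ with probability at most $1/n^2$, and there are $O(Dn)$ such $T'$. If $T'$ has first point $x'\in U$, then the probability is at most $\Pr(\delta'\nu_1=a-x')/n$, where $\delta'$ is uniform. Each $x'$ is in $O(D)$ triples, so these probabilities sum to $O(D/n)$. Hence, for fixed $T$, the events of this kind have total probability $O(\ell^2D/n)=o(1)$.

\smallskip
(c) \emph{A cell of $T$ clashes with a cell of $T'$, where $T\neq T'$ share a point $u\in W$.} For fixed $T$ there are $O(1)$ such $T'$. Write $T=\{u,s,w\}$ and $T'=\{u,s',w'\}$ with $w,w'\in W$, and note that these five points are distinct. Let $\nu^*\in\Theta^-$ have $-1$ in the position of $w$ and $0$ elsewhere. Condition on every variable except $\pi(w)$. This fixes the cells of $T'$ and leaves $\delta$ uniform. For $\nu\in\Theta^-\setminus\{\nu^*\}$, the pair of coordinates of $\nu$ in the positions of $u$ and $s$ has the same order as $\nu-\nu^*$. So $T(\nu)$ takes any given value with probability at most $1/Q$. The same argument applies with $T$ and $T'$ exchanged. Thus, outside an event of probability $O(\ell^2/Q)$, a clash can only be between the cells with entries
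\[
\pi(u),\ \pi(s),\ -\pi(u)-\pi(s)\qquad\text{and}\qquad\pi(u),\ \pi(s'),\ -\pi(u)-\pi(s').
\]
This requires $\pi(s)=\pi(s')$ or $\pi(u)+\pi(s)+\pi(s')=0$, which has probability at most $2/n$.

\smallskip
(d) \emph{Two points in the same part of $W$ have the same image,} where we have fixed a partition of $W$ into $O(D\log n)$ parts of size at most $n/\log n$. The events of this kind involving a given point have total probability at most $1/\log n$.

\smallskip
Each bad event depends on at most six variables, and the events depending on any one variable have total probability $o(1)$. The asymmetric Lov\'asz Local Lemma (see \cite{MR}) says that all bad events can be avoided if each has probability at most $1/8$ and the events sharing a variable with it have total probability at most $1/4$. So we may fix $\pi$ avoiding them all. By (d), its fibres have size $O(D\log n)$.

Starting from $\cA_0$, take each $T\in\cR$ in turn, delete its cells, and insert the triples $T(\nu)$ for $\nu\in\Theta^+$. All deleted triples are distinct members of $\cA_0\setminus\cX$. By Lemma~\ref{l:trade}(ii), the triples inserted at each step cover the same pairs as those deleted, with multiplicity. So each step yields a decomposition of $K$ and replaces at most $\ell$ triples. The step for $T$ inserts $T((0,0,0))=\pi(T)$.
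\end{proof}

The configuration to be inserted is an absorber for all divisible subgraphs of a sparse graph. Such objects are the omni-absorbers of Delcourt and Postle \cite{DP}, and our paths of length $4$ play the role of their fake edges. We need the additional property that a small change in the absorbed graph causes only a small change in the decomposition. We use the following consequence of the work of Barber, K\"uhn, Lo and Osthus \cite{BKLO}: for all large $u$, every divisible graph with $u$ vertices and minimum degree at least $0.99u$ has a decomposition.

\begin{lemma}\label{l:absorber}
Let $X$ be a graph on $U$ with maximum degree $\Delta=O(D^2/n)$. There is a graph $A$ on $U\cup W$, for a set $W$ of $O(Dn)$ new vertices, such that
\begin{itemize}
\item[\rm(i)] $A$ has no edge within $U$, its degrees on $U$ are $O(D)$, and its degrees on $W$ are $O(1)$; and
\item[\rm(ii)] for each divisible $Y\subseteq X$ there is a decomposition $\Phi(Y)$ of $A\cup Y$, and if $Y$ and $Y'$ differ in $O(1)$ edges then $\Phi(Y)$ and $\Phi(Y')$ differ in $O(D)$ triples.
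\end{itemize}
\end{lemma}

\begin{proof}
For this proof, relabel $U$ by the integers $0,\ldots,n-2$. Let $\rho(a)=\lfloor a/2\rfloor$ and $h=\lceil\log_2n\rceil$. A \emph{node} is a pair $(i,f)$, where $0\leq i\leq h$ and $f=\rho^i(e)$ for some edge $e$ of $X$. Here $f$ is an unordered pair whose entries may be equal, and we call $i$ the \emph{level} of the node. At level $h$ the only pair is $\{0,0\}$. A given vertex belongs to the pair of at most $\min(2^i\Delta,2^{h-i})$ nodes of level $i$, and
\begin{equation}\label{e:sum}
\sum_{i=0}^h\min(2^i\Delta,2^{h-i})=O(\sqrt{\Delta n})=O(D).
\end{equation}

We join the nodes by labelled arcs of two kinds. From each node $(i,f)$ with $i<h$ there is an \emph{upward arc} to $(i+1,\rho(f))$, labelled $\rho(f)$. For each $i<h$ and $a\in U$, list as $(i,f_1),\ldots,(i,f_m)$ the nodes of level $i$ whose pair has exactly one entry equal to $a$. Join them into a \emph{chain} by an arc from $(i,f_j)$ to $(i,f_{j+1})$ for each $j<m$, labelled $\{a,\rho(a)\}$. Each node meets at most five upward arcs and four chain arcs.

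For each arc, labelled $\{a,b\}$ say, put in $A$ six paths of length $4$ from $a$ to $b$, all with new internal vertices. (If $a=b$, these are $4$-cycles through $a$.) The \emph{ports} of a node $(i,f)$ are the entries of $f$ and $\rho(f)$ together with the internal vertices of the paths of its incident arcs. There are at most $4+9\cdot18=166$ of them, and we add new vertices as further ports to make exactly $169$. Fix a large constant $u\equiv1\md6$. For each node, take $u-169$ more new vertices and join them in $A$ to each other and to all its ports. This copy of $K_u-K_{169}$ is the \emph{core} of the node. It is divisible, so by the result quoted above its union with any divisible graph on the ports has a decomposition. Fix one such decomposition for every node and every such graph. The paths and cores are edge-disjoint and make up all of $A$. Property (i) and the bound on $|W|$ follow from \eqref{e:sum}.

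Let $Y\subseteq X$ be divisible. We share out the paths and the edges of $Y$ so that each node receives a divisible graph on its ports. Let $t(i,f)$ be the number of edges $e$ of $Y$ with $\rho^i(e)=f$. Working modulo $6$, give the upward arc from $(i,f)$ the value $t(i,f)$, and give the chain arc from $(i,f_j)$ to $(i,f_{j+1})$ the value $3(t(i,f_1)+\cdots+t(i,f_j))$. An arc with value $s\in\{0,\ldots,5\}$ gives its first $s$ paths to its head and the other $6-s$ to its tail. Each edge $e$ of $Y$ is given to $(0,e)$.

The \emph{signature} of a graph consists of its vector of degrees modulo $2$ and its number of edges modulo $3$. Signatures add over edge-disjoint unions, and a graph is divisible exactly when its signature is zero. An edge $ab$ and a path of length $4$ from $a$ to $b$ both have signature $[a,b]=(\mathbf e_a+\mathbf e_b,1)$, where $\mathbf e_a$ is the unit vector at $a$. Since $6[a,b]=0$, an arc with label $\{a,b\}$ and value $s$ contributes $s[a,b]$ to its head and $-s[a,b]$ to its tail.

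Consider a node $(i,\{a,b\})$ and write $t=t(i,\{a,b\})$. Its incoming upward arcs, or $Y$ if $i=0$, contribute $t[a,b]$. If $i=h$ this is all it receives, and $t[0,0]=0$ because $t=|E(Y)|$ is a multiple of $3$. If $i<h$, then including its outgoing upward arc gives
\begin{equation}\label{e:excess}
t[a,b]-t[\rho(a),\rho(b)]=3t[a,\rho(a)]+3t[b,\rho(b)].
\end{equation}
When $a=b$ this is zero and the node is on no chain. When $a\neq b$, consider the chain for $i$ and $a$. The sum of the numbers $t(i,f_j)$ along it counts the edges of $Y$ with exactly one end in $\rho^{-i}(a)$, and so is even. Hence this chain contributes $-3t(i,f_j)[a,\rho(a)]$ to each of its nodes $(i,f_j)$, including the last. The chains for $a$ and $b$ therefore cancel \eqref{e:excess}.

So every node receives a divisible graph, and we let $\Phi(Y)$ be the union of the decompositions fixed earlier. If $Y$ is replaced by $Y'$, then $t$ changes only at nodes $(i,\rho^i(e))$ with $e$ in exactly one of $Y$ and $Y'$. Only these nodes, and the nodes sharing a chain with them, can receive a different graph. By \eqref{e:sum} there are $O(D)$ such nodes for each $e$, which proves (ii).
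\end{proof}

With an absorber in place, it will be enough to move between decompositions through packings with sparse leaves. For this we use a special case of a theorem of Ehard, Glock and Joos \cite[Theorem~1.2]{EGJ}. There is a constant $\varepsilon>0$ such that the following holds for all large $\Delta$. Suppose that a $3$-uniform hypergraph has at most $\Delta^4$ edges, maximum degree at most $\Delta$, and at most one edge through any two vertices. Given at most $\Delta^2$ sets of edges, each of size at least $\Delta^{3/2}$, there is a matching that contains at least $(1-\Delta^{-\varepsilon})|F|/\Delta$ edges from each given set $F$.

\begin{lemma}\label{l:interpolate}
Let $G$ be a graph on $U$ with minimum degree $n-o(n)$, let $\cD$ and $\cD'$ be decompositions of $G$, and let $k=\lceil\log^{100}n\rceil$. One can pass from $\cD$ to $\cD'$ by adding or deleting one triple at a time, through packings of $G$ whose leaves have maximum degree at most $2n/k$.
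\end{lemma}

\begin{proof}
We first assign numbers $\omega(T)\in[0,1]$ to the triangles of $G$ so that those on each edge sum to $n/2$. This is the regularity boosting of \cite{GKLO}, based on the gadgets of \cite{BKLMO}. Each edge $e$ lies in $t_e=n-o(n)$ triangles and in $q_e=(1-o(1))n^3/6$ copies of $K_5$. For such a copy $J$, let $\psi_{e,J}(T)$ be $-1/6$ if $T$ is a triangle of $J$ with exactly one vertex in $e$, let it be $1/3$ for the other triangles of $J$, and let it be $0$ otherwise. The sum of $\psi_{e,J}$ over the triangles on an edge is $1$ for $e$ and $0$ for every other edge. So
\[
\omega(T)=\frac12+\sum_e\frac{n-t_e}{2q_e}\sum_{J\supseteq e}\psi_{e,J}(T)
\]
has the required sums. Each triangle is in $O(n^2)$ copies of $K_5$, so $\omega(T)=1/2+o(1)$.

Label the triples of $\cD$, and separately those of $\cD'$, with independent uniform elements of $\{1,\ldots,k\}$. The \emph{type} of an edge is the ordered pair formed by the labels of its triples in $\cD$ and $\cD'$. Independently \emph{retain} each triangle $T$ whose three edges have the same type with probability $\omega(T)$.

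Condition on the type of an edge $e$. A triangle $T$ on $e$ that is in neither $\cD$ nor $\cD'$ is retained with probability $\omega(T)/k^4$. The number of retained triangles on $e$ is determined by $O(n)$ independent choices, each affecting it by at most $2$. So, by McDiarmid's inequality, we may assume that this number is within $n^{2/3}$ of $n/(2k^4)$ for every $e$. We may likewise assume that, at each vertex, at most $3n/(2k)$ edges have a type with any given first entry, and similarly for second entries.

Apply the theorem above, with $\Delta=n/(2k^4)+n^{2/3}$, to the hypergraph whose vertices are the edges of $G$ and whose edges are the retained triangles. For each $x\in U$ we specify the set of retained triangles through $x$, which has size at least $\frac12\deg_G(x)(\Delta-2n^{2/3})$. We obtain a packing $\cM$ of retained triangles whose leave has maximum degree $O(n\Delta^{-\varepsilon}+n^{5/3}/\Delta)=o(n/k)$.

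Now start from $\cD$. For $s=1,\ldots,k$ in turn, delete the triples of $\cD$ with label $s$, and then add the triples of $\cM$ whose edges have a type with first entry $s$. During stage $s$, each uncovered edge has a type with first entry $s$ or lies in the leave of $\cM$. So we reach $\cM$ through packings of the required kind. The same procedure with second entries leads from $\cD'$ to $\cM$, and we reverse it.
\end{proof}

Our last lemma supplies the Kirkman triple system at which we will finish. It uses Keevash's theorem on generalised partite decompositions \cite[Theorem~7.8]{Kee2}, in the form of \cite[Theorem~3.2]{KeeC}, and the encoding of resolvability given there. We need only the following case. Let $C$ be a set of size $(n+1)/2$ disjoint from $U$. Let $\Gamma$ be obtained from the graph of all pairs in $U\cup C$ that meet $U$ by deleting $o(n)$ edges at each vertex. Suppose that each vertex of $U$ has twice as many neighbours in $U$ as in $C$, and that each vertex of $C$ has degree divisible by $3$. Then the edges of $\Gamma$ can be partitioned into copies of $K_4$, each with exactly one vertex in $C$. (The remaining divisibility condition, that the numbers of edges within $U$ and between $U$ and $C$ are the same multiple of $3$, follows from these two.)

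\begin{lemma}\label{l:kirkman}
Every packing $\cP$ of $K$ with $o(n)$ triples through each point is contained in a decomposition $\cD$ of $K$ with $\chi'(\cD\cup\cA_\infty)=(v-1)/2$.
\end{lemma}

\begin{proof}
Let $C$ be a set of $r=(v-1)/2$ colours, and give one of them to $\{\infty_0,\infty_1,\infty_2\}$. For $i=0,1,2$ in turn, assign the other $r-1$ colours bijectively to the other $r-1$ triples through $\infty_i$, keeping the colouring proper. Hall's theorem allows this, since each triple is barred from at most four colours and each colour from at most four triples.

Suppose that $\cP$ has at most $\eta n$ triples through each point, where $1/n\leq\eta=o(1)$. Extend the colouring greedily to $\cP$, never choosing a colour already used at least $\sqrt\eta\,n$ times on $\cP$. Only $O(\sqrt\eta\,n)$ colours are unavailable at any step, so this succeeds, and each colour is used $o(n)$ times.

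Let $\Gamma$ consist of the leave of $\cP$ in $K$ and the edges $xc$ such that the colour $c$ is absent at $x\in U$. A point of $U$ in $d$ coloured triples has $2(r-d)$ neighbours in $U$ and $r-d$ in $C$. Each colour covers $\infty_0,\infty_1,\infty_2$, so a colour used $s$ times has degree $v-3s$. Thus Keevash's theorem applies. For each resulting copy of $K_4$, with vertices $x,y,z\in U$ and $c\in C$, add the triple $\{x,y,z\}$ with colour $c$. This completes $\cP$ to a decomposition $\cD$ and gives a proper colouring of $\cD\cup\cA_\infty$ with $r$ colours.
\end{proof}

It remains to combine these lemmas.

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{t:exact}}}]
Let $p=\log^{-20}n$. Form $\cX$ by keeping each triple of $\cA_0$ independently with probability $p$, and let $X$ be the graph it covers. By McDiarmid's inequality we may assume that $X$ has maximum degree at most $2pn=2D^2/n$, and that any two points of $U$ have at least $p^2n/2$ common neighbours in $X$.

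Take $A$ and $\Phi$ from Lemma~\ref{l:absorber}, and apply Lemma~\ref{l:plant} with $\cR=\Phi(\emptyset)$. We obtain a map $\pi$ and a decomposition $\cD_1$ of $K$ that is linked to $\cA_0$ and contains $\cP=\cX\cup\pi(\cR)$. The map $\pi$ sends the edges of $A$ bijectively to the edges of a graph $H\subseteq K$ that is edge-disjoint from $X$ and has maximum degree $O(D\log n)=o(n)$. By Lemma~\ref{l:kirkman}, $\cP$ also lies in a decomposition $\cD_2$ of $K$ with $\chi'(\cD_2\cup\cA_\infty)=(v-1)/2$. We show that $\cD_1$ and $\cD_2$ are linked.

Call a packing $\mathcal Q$ of $K-H$ \emph{good} if its leave $Y$ is contained in $X$. Since $K$ and $H$ are divisible, so is $Y$, and hence $\mathcal Q\cup\pi(\Phi(Y))$ is a decomposition of $K$. Good packings that differ in $O(1)$ triples give decompositions that differ in $O(D)=o(v)$ triples. The good packing $\cD_i\setminus\pi(\cR)$ gives $\cD_i$, and it stays good as the triples of $\cX$ are deleted one at a time. So it suffices to pass from $\cD_1\setminus\cP$ to $\cD_2\setminus\cP$ through good packings, changing $O(1)$ triples at each step.

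Both $\cD_1\setminus\cP$ and $\cD_2\setminus\cP$ are decompositions of $G=K-H-X$, which has minimum degree $n-o(n)$. Follow the sequence of packings of $G$ given by Lemma~\ref{l:interpolate}. For each edge $xy$ of the current leave we maintain a \emph{covering triple} $\{x,y,z\}$ with $xz,yz\in E(X)$, and we call $z$ its \emph{apex}. We require that the covering triples are edge-disjoint and that no point is the apex of more than $\kappa=\lceil n/\sqrt k\rceil$ of them. When a triple is added to the packing, we discard the covering triples of its edges. When a triple is deleted, we choose covering triples for its edges in turn. At such a choice, at most $2n/k+2\kappa$ edges of $X$ are in use at each of $x$ and $y$, and at most $n^2/(k\kappa)$ points are already an apex $\kappa$ times. This excludes $O(n/\log^{50}n)$ of the at least $n/(2\log^{40}n)$ candidates for $z$, so a choice is always available. Each packing, together with its covering triples, is good. Each step changes four triples, and there are no covering triples at either end. Hence $\cD_1$ and $\cD_2$ are linked.

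Thus $\cA_0$ is linked to $\cD_2$. Adjoining $\cA_\infty$ throughout gives a sequence of Steiner triple systems of order $v$. The first has chromatic index at least $(v+3)/2$ by \eqref{e:start}, and the last has chromatic index $(v-1)/2$. By Lemma~\ref{l:recolour}, consecutive chromatic indices differ by at most $1$, so each of the three values occurs.
\end{proof}

The proof gives no explicit bound on how large $v$ must be. It also does not say which system in the sequence has chromatic index $(v+3)/2$. Rosa's conjecture would imply that the first one does.

\section{Proof of Theorem \texorpdfstring{\ref{t:513}}{2}}\label{s:513}

Let $n=511$. We need a system with fewer than $86$ disjoint parallel classes, and the bound obtained in \cite{BCHW} is $88$. We reduce it by altering twelve triples of $\cA_0$ before choosing the $1$-factorisation.

The components of $G(511)$ are the orbits of the multiplicative group $\langle-1,2\rangle$ on $U$. There are $29$ of them, one with $6$ vertices and $28$ with $18$ vertices. For each $x\in U$, the only edge of weight $-x$ is $\{x,-2x\}$, so edges with opposite nonzero weights lie in the same component. By the proof of \cite[Lemma~7]{BCHW}, a component with $2\md4$ vertices has a $1$-factorisation $\{H_0,H_1,H_2\}$ in which edges with opposite nonzero weights lie in the same factor, $H_0$ has exactly two edges of nonzero weight, and each of $H_1$ and $H_2$ has exactly one edge of weight zero. We call this factorisation \emph{standard}.

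\begin{proof}[\textbf{\textup{Proof of Theorem \ref{t:513}}}]
Let $S=\{11,12,14,18,26,-21\}$. Modulo $511$, doubling rotates a $9$-digit binary expansion and negation complements it. The expansions $1011$, $1100$, $1110$, $10010$, $11010$, $10101$ and $1010$ of $11,12,14,18,26,21$ and $10$ show that the elements of $S\cup\{10\}$ lie in seven different components, each with $18$ vertices. Consider the cycle
\[
Z=(11,-22,12,-24,14,-28,18,-36,26,-52,42,-21).
\]
Its edges alternate between the six edges $\{x,-2x\}$ with $x\in S$ and six pairs of weight $-10$, which we call \emph{links}. The cycle $2Z$ is disjoint from $Z$, and its edges alternate between the edges $\{2x,-4x\}$ with $x\in S$ and six links of weight $-20$. Delete from $\cA_0$ the twelve triples containing the links. Their third points are $10$ for $Z$ and $20$ for $2Z$. Insert the twelve \emph{new triples} $\{10,x,-2x\}$ and $\{20,2x,-4x\}$ for $x\in S$. The uncovered pairs of $U$ now form a cubic graph $G'$, obtained from $G(511)$ by exchanging twelve edges for the links.

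We properly colour the edges of $G'$ with $0,1,2$. On the $23$ components of $G(511)$ that miss $S$, use the standard factorisations. Colour the links of $Z$ alternately $1$ and $2$, and give the double of each link the other of these two colours. Now let $x\in S$ and put $x_j=(-2)^jx$ for $j\in\Z_{18}$, so that $x_{j+9}=-x_j$ and $x_{10}=2x$. The edges removed from this component are $x_0x_1$ and $x_{10}x_{11}$. Write $\{1,2\}=\{\alpha,\beta\}$, where the link at $x_0$ has colour $\alpha$. Then the links at $x_1,x_{10},x_{11}$ have colours $\beta,\beta,\alpha$. Colour the path $x_1x_2\cdots x_{10}$ alternately, beginning and ending with $\alpha$, and the path $x_{11}\cdots x_{17}x_0$ alternately, beginning and ending with $\beta$. Give colour $0$ to all the edges $x_jx_{j+9}$. This colouring is proper. The remaining edges of this component with opposite nonzero weights are $x_jx_{j+1}$ and $x_{j+9}x_{j+10}$ for $2\leq j\leq8$, and each such pair has a single colour.

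Adjoin $\infty_i$ to each edge of colour $i$ and add $\{\infty_0,\infty_1,\infty_2\}$, to obtain a Steiner triple system of order $513$. We claim that every parallel class contains one of the following:
\begin{itemize}
\item the triple $\{\infty_0,\infty_1,\infty_2\}$;
\item one of the $12$ new triples;
\item one of the $46$ triples formed by $\infty_0$ and an edge of nonzero weight;
\item one of the $23$ triples formed by $\infty_1$ and an edge of weight zero; or
\item one of the $2$ triples containing $\{-10,20\}$ or $\{-20,40\}$.
\end{itemize}
Suppose that a parallel class has no triple of the first four kinds. The elements of $U$ sum to $0$, so the edges that it uses with $\infty_1$ and $\infty_2$ have opposite nonzero weights. These edges have different colours, so one of them is a link. The other then has weight $10$ or $20$, and must be $\{-10,20\}$ or $\{-20,40\}$. This proves the claim. There are therefore at most $1+12+46+23+2=84$ disjoint parallel classes. Since $84<(513+3)/6$, the chromatic index is at least $258$.
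\end{proof}

We have not been able to decide whether systems with chromatic index at least $(v+3)/2$ exist for $v\in\{45,75,129\}$.

\end{document}
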